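\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}

\begin{document}

\title{Beyond Ramsey Goodness:\\ Cliques versus All Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burr and Erd\H{o}s conjectured that large connected graphs of bounded degeneracy have the least possible Ramsey number against a clique. Expanders refute this, and we find the bound that holds instead: every $q$-degenerate graph $G$ of order $n$ satisfies
\[
r(K_p,G)\le C_p\,n\,(q/\log q)^{p-2}.
\]
For graphs of maximum degree $q$ the constant is $1+o(1)$. Thus the bounds of Ajtai, Koml\'os and Szemer\'edi and of Shearer extend from complete graphs to all graphs. For $p=3$ the degeneracy can be replaced by the average degree, and the bound is sharp up to a constant factor for all $n>q$. We also prove that Burr's conjecture is true in its smallest case that includes expanders: all large connected cubic graphs are $3$-good.\medskip

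\noindent\textit{Mathematics Subject Classification:} 05C55, 05D40.

\noindent\textit{Key words:} Ramsey goodness; degenerate graphs; off-diagonal Ramsey numbers; cubic graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $|G|$ is the order of a graph $G$, $\Delta(G)$ is its maximum degree, and $\log$ is the natural logarithm. A graph is \emph{$q$-degenerate} if its vertices can be ordered so that each has at most $q$ earlier neighbors.

A \emph{$2$-coloring} of $K_N$ splits it into two edge-disjoint spanning subgraphs, the red graph $R$ and the blue graph $B$. The \emph{Ramsey number} $r(K_p,G)$ is the smallest $N$ for which $K_p\not\subset R$ forces $G\subset B$.

If $G$ is connected, then $p-1$ disjoint blue cliques of order $|G|-1$ show that
\[
r(K_p,G)\ge (p-1)(|G|-1)+1,
\]
and $G$ is called \emph{$p$-good} if equality holds. The general theorems on goodness require $G$ to be sparse and to have small separators. In this paper we ask what sparseness alone implies.

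\subsection{Problems left by the goodness conjectures}

It was once expected that sparseness alone implies goodness.

\begin{conjecture}[Burr and Erd\H{o}s \cite{BE}]\label{con1}
Given $p\ge3$ and $q\ge1$, only finitely many connected $q$-degenerate graphs fail to be $p$-good.
\end{conjecture}

\begin{conjecture}[Burr \cite{Bu}]\label{con2}
Given $p\ge3$ and $q\ge1$, only finitely many connected graphs of maximum degree at most $q$ fail to be $p$-good.
\end{conjecture}

Brandt \cite{Bra} disproved both conjectures for $p=3$ and $q\ge168$. He also showed that, for suitable expanders $G$ of degree $q$, the ratio $r(K_3,G)/|G|$ tends to infinity with $q$. Nikiforov and Rousseau \cite{NR} lowered $168$ to $100$. In the same paper they proved Conjecture \ref{con1} for graphs of order $n$ that fall into small components when $n^{1-\gamma}$ vertices are deleted, with $\gamma>0$ fixed. Allen, Brightwell and Skokan \cite{ABS} proved Conjecture \ref{con2} for graphs of sublinear bandwidth.

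This leaves the question that Conjecture \ref{con1} was meant to answer.

\begin{question}\label{q1}
How large can $r(K_p,G)$ be for a $q$-degenerate graph $G$ of order $n$?
\end{question}

For $p=3$ we answer Question \ref{q1} up to an absolute constant factor, for all $n>q$. For larger $p$ our upper bound has the order of the best bound known when $G$ is complete.

Conjecture \ref{con2} holds for $q\le2$, where the graphs are paths and cycles. The next case already includes expanders, to which the theorems of \cite{ABS,NR} do not apply.

\begin{question}\label{q2}
Is every sufficiently large connected graph of maximum degree $3$ a $3$-good graph?
\end{question}

We show that the answer is yes.

\subsection{Some earlier bounds}

The first bound is folklore. It follows by greedy embedding and induction on $p$.

\begin{fact}\label{greedy}
If $G$ is $q$-degenerate, then $r(K_p,G)\le (q+1)^{p-2}|G|$.
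\end{fact}

For fixed $p$ and growing $q$, we know of no earlier improvement of the order of this bound, even for graphs of maximum degree $q$. In the opposite range, where $p$ is large, the recent inequality $r(K_p,G)\le 2|G|\,r(K_p,K_{4\Delta(G)})^2$ of Dragani\'c and Sudakov \cite{DS} is much stronger.

For complete graphs, Ajtai, Koml\'os and Szemer\'edi gained a power of the logarithm. The constant below is due to Shearer for $p=3$, and to Li, Rousseau and Zang in general.

\begin{fact}[\cite{AKS,Sh,LRZ}]\label{aks}
For fixed $p\ge3$,
\[
r(K_p,K_n)\le(1+o(1))\frac{n^{p-1}}{(\log n)^{p-2}}.
\]
\end{fact}

\begin{fact}[\cite{Kim,HHKP,MV,Brd}]\label{low}
We have $r(K_3,K_n)\ge(1/2+o(1))n^2/\log n$, and $r(K_p,K_n)\ge n^{p-1-o(1)}$ for fixed $p\ge4$.
\end{fact}

According to the preprints \cite{OA}, which we do not use, the exponent of the logarithm in Fact \ref{aks} is also sharp for $p\ge5$.

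Two further bounds depend only on the number of edges. The first was con\-jec\-tured by Harary.

\begin{fact}[\cite{Sid,GK}]\label{har}
If $G$ has $m$ edges and no isolated vertices, then $r(K_3,G)\le2m+1$.
\end{fact}

\begin{fact}[\cite{Su}]\label{sud}
For fixed $p\ge4$, every such graph satisfies
\[
r(K_p,G)=O\left(\frac{m^{(p-1)/2}}{(\log m)^{(p-3)/2}}\right).
\]
\end{fact}

\section{Main results}

Suppose that all red degrees in a $2$-coloring of $K_N$ are at most $\rho N$. Greedy embedding of a $q$-degenerate graph needs $\rho<1/q$. We show that $\rho$ may be of order $(\log q)/q$ if the red graph has few triangles. Each step of the induction on $p$ then gains a factor $\log q$.

\subsection{The main theorem}

\begin{theorem}\label{mth}
For every $p\ge3$ there is $C>0$ with the following property. If $q\ge2$, $n\ge1$ and
\[
N\ge Cn\left(\frac{q}{\log q}\right)^{p-2},
\]
then in every $2$-coloring of $K_N$ either

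(i) $R$ contains $K_p$; or

(ii) $B$ contains all $q$-degenerate graphs of order $n$.
\end{theorem}

No relation between $n$ and $q$ is assumed, and the graphs in (ii) may have arbitrary maximum degree and expansion. The case $n=q+1$ is the theorem of Ajtai, Koml\'os and Szemer\'edi.

\subsection{Variations of the sparseness condition}

If the maximum degree is bounded, we reach the constant of Fact \ref{aks}.

\begin{theorem}\label{maxdeg}
For every $\varepsilon>0$ there is $q_0$ such that, for all $q\ge q_0$ and $p\ge3$, every graph $G$ of order $n$ with $\Delta(G)\le q$ satisfies
\[
r(K_p,G)\le n\left(\frac{(1+\varepsilon)q}{\log q}\right)^{p-2}.
\]
\end{theorem}

A smaller constant here would improve Fact \ref{aks}. For $p=3$, Fact \ref{low} shows that at most a factor $2$ could be gained.

Against a triangle, only the average degree matters.

\begin{theorem}\label{avdeg}
There is $C>0$ such that, for $d\ge2$, every graph $G$ of order $n$ and average degree at most $d$ satisfies
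\[
r(K_3,G)\le C\frac{dn}{\log d}.
\]
\end{theorem}

This improves Harary's bound $dn+1$ by a factor of order $\log d$. For larger cliques we replace Fact \ref{sud} by the bound known for a complete graph with $m$ edges.

\begin{theorem}\label{edges}
For fixed $p\ge4$, every graph $G$ with $m\ge2$ edges and no isolated vertices satisfies
\[
r(K_p,G)=O\left(\frac{m^{(p-1)/2}}{(\log m)^{p-2}}\right).
\]
\end{theorem}

\subsection{The extent to which the conjectures fail}

Complete graphs test the above bounds only for $n=q+1$, whereas the conjectures concern large $n$. The next theorem covers all orders.

\begin{theorem}\label{lower}
There is $c>0$ for which the following statements hold.

(i) For $2\le d\le n$, the random graph $G=G(n,d/n)$ satisfies $r(K_3,G)\ge cdn/\log d$ with probability at least $1-8^{-n}$.

(ii) For $n>q\ge2$, some connected graph $G$ of order $n$ with $\Delta(G)\le q$ satisfies $r(K_3,G)\ge cqn/\log q$.

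(iii) For fixed $p\ge4$ and $n>q\ge2$, some connected graph $G$ of order $n$ with $\Delta(G)\le q$ satisfies $r(K_p,G)\ge nq^{p-2-o(1)}$, where $o(1)\to0$ as $q\to\infty$, uniformly in $n$.
\end{theorem}

Consequently, for all $n>q\ge2$,
\[
\max r(K_3,G)=\Theta\left(\frac{qn}{\log q}\right),
\]
where $G$ ranges over the connected graphs of order $n$ with maximum degree at most $q$. The same holds with degeneracy or average degree in place of maximum degree. Moreover, $G(n,q/n)$ has a Ramsey number of this order with probability tending to $1$. For $p\ge4$ and $n$ much larger than $q$, we determine the exponent of $q$ but not that of the logarithm.

At the other end of the range of degrees, Conjecture \ref{con2} is true.

\begin{theorem}\label{cubic}
If $n$ is sufficiently large, then $r(K_3,G)=2n-1$ for every connected graph $G$ of order $n$ with $\Delta(G)\le3$.
\end{theorem}

We do not know whether this extends to maximum degree $4$.

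\subsection{Remarks on the proof methods}

Theorem \ref{mth} is proved by a random embedding in which every vertex keeps weights on its possible images. Updating weights as martingales, and controlling them by an entropy and an edge energy, is Johansson's method \cite{Jo}. Martinsson \cite{Ma} ran such a process along a degeneracy order to bound fractional chromatic numbers. The process fails at a small proportion of the vertices, and the local lemma cannot repair this when degrees are unbounded. Our new ingredient is a reservoir in which almost all edges are blue. A vertex that is about to fail is sent there. This may endanger other vertices, but it hardly affects their own access to the reservoir. We organize these moves with a closure rule taken from \cite{NR}.

Theorem \ref{maxdeg} uses Rosenfeld's counting method \cite{Ro}, which Hurley and Pirot \cite{HP} applied to Molloy's theorem \cite{Mo} on coloring triangle-free graphs. Their argument recolors a whole neighborhood independently. Here $G$ may contain large cliques, so we replace that step by a switching of a few vertices. The closest result of this kind that we know concerns correspondence colorings with a triangle-free cover; it is due to Anderson, Bernshteyn and Dhawan \cite{ABD} and has constant $4$.

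The induction on $p$ follows \cite{AKS}. Theorems \ref{avdeg} and \ref{cubic} start from a largest blue clique, as does \cite{GK}. The lower bounds combine Brandt's use of blow-ups with a construction of Guo and Warnke \cite{GW}.

\section{Proofs}

Write $\Gamma(x)$ for the red neighborhood of a vertex $x$. An \emph{embedding} of $G$ is an injective map sending its edges to blue edges. Put $r(K_1,G)=1$, and note that $r(K_2,G)=|G|$. The following observation is immediate.

\begin{fact}\label{nbhd}
If $p\ge3$, $K_p\not\subset R$ and $G\not\subset B$, then $\Delta(R)<r(K_{p-1},G)$, and every red edge lies in fewer than $r(K_{p-2},G)$ red triangles.
\end{fact}

We use the maximal form of the Azuma--Hoeffding inequality.

\begin{fact}\label{azuma}
Consider a finite martingale starting at $0$. Suppose that it can change in at most $k$ steps, each recognizable from the past, and that each change has absolute value at most $c$. Then, for $t>0$, it ever reaches $t$ with probability at most $\exp(-t^2/(2kc^2))$.
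\end{fact}

Here is our main embedding lemma. The sets $I$ and $J$ may be empty; they are needed only for Theorem \ref{avdeg}.

\begin{lemma}\label{embed}
Let $q$ be a sufficiently large integer, $2\le L\le q^{1/20}$ and $\rho=(\log L)/(200q)$. Let the $n$ vertices of a graph $G$ be ordered so that each has at most $q$ earlier neighbors, and let $I$ be an initial segment that is independent in $G$. Suppose that the vertices of a $2$-colored complete graph are partitioned into sets $U,K,J$ such that:

(a) $|U|\ge4Ln$, $|K|\ge n\exp(-q^{1/3})$ and $|J|\ge2|I|$;

(b) $|\Gamma(x)\cap X|\le\rho|X|$ for every vertex $x$ and every $X\in\{U,K,J\}$;

(c) $|\Gamma(x)\cap K|\le|K|/q^2$ for every $x\in K\cup J$;

(d) for all $X,Y,Z\in\{U,K,J\}$, at most $q^{-9/4}|X||Y||Z|$ triples in $X\times Y\times Z$ are red triangles.

\noindent Then $G$ has an embedding that maps $I$ into $J$.
\end{lemma}

\subsection{Proof of Lemma \ref{embed}}

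A \emph{list} on $X\in\{U,K,J\}$ is a nonnegative function $w$ on $X$. We write $w(S)=\sum_{x\in S\cap X}w(x)$ and call $w(X)$ the \emph{mass} of $w$. Each vertex of $I$ has one list, on $J$. Every other vertex of $G$ has two lists, one on $U$ and one on $K$. Initially every list on $X$ has the constant value $1/|X|$. To \emph{trim} a list on $X$ is to replace by $0$ all its values that exceed $L/|X|$.

A vertex outside $I$ is \emph{active} until it is placed or frozen, as described below. Only the lists of active vertices change. A frozen vertex still counts as frozen after it is placed.

\medskip\noindent\textbf{Placing a vertex $u$ in $X$.} Call $x\in X$ \emph{free} for $u$ if it is not yet an image and is not a red neighbor of the image of any placed neighbor of $u$. Restrict the list of $u$ on $X$ to the free vertices, and normalize it to a probability distribution $\pi$. Choose the image $x$ of $u$ according to $\pi$, and put $h(y)=\pi(\Gamma(y))$. Then perform two operations for each active neighbor $v$ of $u$.
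\begin{enumerate}
\item \emph{Update} both lists $w$ of $v$ by the rule
\begin{equation}\label{update}
w(y)\longmapsto
\begin{cases}
0,&y\in\Gamma(x),\\
w(y)/(1-h(y)),&y\notin\Gamma(x).
\end{cases}
\end{equation}
This preserves the conditional expectation of every value.
\item If both lists would have mass at least $1/2$ after trimming, trim them. Otherwise leave them untrimmed and freeze $v$. In this case $v$ \emph{raises an alarm}.
\end{enumerate}

\noindent\textbf{The procedure.} First place the vertices of $I$ in $J$, in the given order. Then repeat the following until all vertices are placed.
\begin{itemize}
\item If no unplaced vertex is frozen, place the first unplaced vertex in $U$.
\item Otherwise, as long as some active vertex has more than $2q$ frozen neighbors, freeze it. If the total number of frozen vertices now exceeds $|K|/(20L)$, abort. If not, the unplaced frozen vertices form a \emph{batch}; place them in $K$, in the given order. Vertices that raise an alarm meanwhile wait for the next batch.
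\end{itemize}

The analysis consists of three claims, proved in \ref{claims}.

\begin{claim}\label{cl1}
Every list is updated at most $3q$ times. Every vertex has at most $4q$ placed neighbors when it is placed. The number of frozen vertices is at most twice the number of alarms.
\end{claim}

\begin{claim}\label{cl2}
The nonzero values of a list on $X$ always lie between $1/|X|$ and $2L/|X|$. Whenever a vertex is placed using a list $w$, the free vertices have weight at least $1/4$. Thus the procedure is well defined, $\pi\le4w$, and $h(y)\le8L\rho\le1/2$ for all $y$.
\end{claim}

\begin{claim}\label{cl3}
The expected number of alarms is at most $10qn\exp(-\sqrt q)$.
\end{claim}

By Claims \ref{cl1} and \ref{cl3}, there is an outcome in which at most $20qn\exp(-\sqrt q)$ vertices are frozen. By (a), this is at most $|K|/(20L)$ for large $q$. In this outcome the procedure does not abort. Since every image is chosen among the free vertices, the result is the required embedding.\hfill$\Box$

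\subsubsection{Proofs of the claims}\label{claims}

\begin{proof}[Proof of Claim \ref{cl1}]
A vertex placed in $U\cup J$ is the first unplaced vertex at that moment. Hence an unplaced vertex has at most $q$ neighbors placed in $U\cup J$.

A vertex that is active just after a batch is formed has at most $2q$ neighbors in this batch and all earlier ones together. This gives the bound on updates. A member of a batch was active just after the previous batch, if any, was formed. So it has at most $2q$ neighbors in earlier batches, and at most $q$ earlier neighbors in its own. This gives the second bound.

Finally, let $S$ be the set of frozen vertices and let $a$ be the number of alarms. Each of the other $|S|-a$ vertices of $S$ has more than $2q$ neighbors frozen before it. As $S$ spans at most $q|S|$ edges, we have $2q(|S|-a)\le q|S|$, that is, $|S|\le2a$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl2}]
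We use induction on the number of placements. Between placements, a list of an active vertex on $X$ has mass at least $1/2$ and values at most $L/|X|$. An update multiplies each surviving value by a number in $[1,2]$, which gives the first assertion.

A vertex of $I$ has no placed neighbors when it is placed, so its free weight is at least $1-|I|/|J|\ge1/2$.

A vertex placed in $U$ has been active throughout. Its list therefore vanishes on the red neighborhoods of the images of its placed neighbors, and its free weight is at least $1/2-nL/|U|\ge1/4$.

Now let $u$ be placed in $K$. When $u$ was frozen, its list on $K$ had mass at least $1/2-L\rho$, because by (b) an update removes weight at most $L\rho$. No vertex has been placed in $U$ since then. The used vertices of $K$ have weight at most $(|K|/(20L))(2L/|K|)=1/10$. By (c) and Claim \ref{cl1}, the neighbors of $u$ placed in $K\cup J$ exclude weight at most $4q\cdot2L/q^2$. So the free weight is at least
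\[
\frac12-L\rho-\frac1{10}-\frac{8L}{q}\ge\frac14.
\]

In every case $\pi\le4w\le8L/|X|$, and (b) gives the bound on $h$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl3}]
All expectations concerning one placement are conditional on the preceding history. For a list $w$ on $Y$ and a list $w'$ on $Z$, define
\[
\mathcal E(w,w')=\sum_{y\in Y}w(y)\,w'(\Gamma(y)),\qquad
\Phi(w)=\sum_{y:\,w(y)>0}w(y)\left(1-\frac{\log(|Y|w(y))}{\log L}\right).
\]
Initially $\mathcal E\le\rho$ and $\Phi=1$. Trimming cannot increase $\mathcal E$ or decrease $\Phi$. Moreover, the mass of $w$ after trimming is at least $\Phi(w)$, since nonzero values are at least $1/|Y|$.

\medskip\noindent\emph{The energy $\mathcal E$.} Fix lists $w,w'$ belonging to two adjacent vertices of $G$. A placement that updates just one of them preserves the expectation of $\mathcal E$. If it updates both, the term of a red edge $yz$ is multiplied in expectation by
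\[
\frac{1-h(y)-h(z)+\pi(\Gamma(y)\cap\Gamma(z))}{(1-h(y))(1-h(z))}
\le1+4\pi(\Gamma(y)\cap\Gamma(z)).
\]
By (d) and Claim \ref{cl2}, the expected increase of $\mathcal E$ is then at most $32L^3q^{-9/4}$. There are at most $3q$ such placements, so these expected increases add up to at most $96L^3q^{-5/4}\le\rho/2$.

To bound the fluctuations, perform (\ref{update}) in two stages: divide by $1-h$, then delete the values on $\Gamma(x)$. The first stage does not depend on $x$. After it, either list gives weight at most $2L\rho$ to any red neighborhood. Thus the second stage decreases $\mathcal E$ by an amount between $0$ and $8L^2\rho^2$.

The deviations of the updated energy from its expectation are therefore martingale differences bounded by $8L^2\rho^2$, and they occur in at most $6q$ steps. Call the pair $w,w'$ \emph{bad} if their sum ever reaches $\rho/2$. By Fact \ref{azuma}, this has probability at most
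\[
\exp\left(-\frac1{3072\,qL^4\rho^2}\right)\le\exp(-\sqrt q),
\]
since $qL^4\rho^2\le q^{-4/5}\log^2q$. If the pair is not bad, then $\mathcal E(w,w')\le2\rho$ at all times.

\medskip\noindent\emph{The potential $\Phi$.} Suppose that a list $w$ of $v$ is updated because a neighbor of $v$ is placed using its list $w'$. By (\ref{update}), the expected decrease of $\Phi(w)$ equals
\begin{equation}\label{drift}
\frac1{\log L}\sum_yw(y)\log\frac1{1-h(y)}
\le\frac2{\log L}\sum_yw(y)h(y)\le\frac{8\,\mathcal E(w,w')}{\log L}.
\end{equation}

The bracket in the definition of $\Phi$ always lies in $[-1,1]$. So the deletion stage changes $\Phi$ by at most $2L\rho$ in absolute value, and the updated $\Phi$ deviates from its expectation by at most $4L\rho$. Call $w$ \emph{bad} if the sum of these deviations ever falls to $-1/4$. By Fact \ref{azuma}, this has probability at most
\[
\exp\left(-\frac1{1536\,qL^2\rho^2}\right)\le\exp(-\sqrt q).
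\]

\medskip Suppose now that neither list of $v$ is bad or belongs to a bad pair. Then (\ref{drift}) shows that both lists always satisfy
\[
\Phi\ge1-\frac14-3q\cdot\frac{16\rho}{\log L}>\frac12,
\]
and $v$ raises no alarm. There are at most $2n$ lists and at most $4qn$ pairs, and each pair involves two vertices. Hence the expected number of alarms is at most $(2n+8qn)\exp(-\sqrt q)$.
\end{proof}

\subsection{Proof of Theorem \ref{mth}}

The next proposition supplies the reservoir $K$.

\begin{proposition}\label{step}
Let $p\ge3$, let $q$ be sufficiently large in terms of $p$, and put $\sigma=(\log q)/(16000q)$. Suppose that a $2$-coloring of $K_N$ has $K_p\not\subset R$ and $\Delta(R)\le\sigma N$, and that every red edge lies in at most $\sigma^{3/2}N$ red triangles. Then $B$ contains every $q$-degenerate graph of order $n\le\sigma N$.
\end{proposition}

\begin{proof}
If $\Delta(R)\le N/q^3$, greedy embedding succeeds, so assume otherwise. Start with $K=V(K_N)$. While some $x\in K$ has more than $|K|/q^3$ red neighbors in $K$, replace $K$ by $\Gamma(x)\cap K$. The chosen vertices form a red clique, so this stops after at least one and at most $p-2$ steps. In the end
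\[
Nq^{-3p}\le|K|\le\sigma N,\qquad \Delta(R[K])\le|K|/q^3.
\]

Put $L=q^{1/20}$ and $\rho=(\log L)/(200q)=4\sigma$. Let $U$ consist of the vertices outside $K$ with at most $\rho|K|$ red neighbors in $K$. At most $\sigma N/\rho=N/4$ vertices have more, and so $|U|\ge N/2$.

Apply Lemma \ref{embed} to the coloring induced on $U\cup K$, with $I=J=\varnothing$. Conditions (a)--(c) follow from the above bounds. For (d), if at least two of the three sets are $K$, the proportion of red triangles is at most $q^{-3}$. If at least two are $U$, it is at most
\[
\frac{\sigma N\cdot\sigma^{3/2}N}{|U|^2}\le4\sigma^{5/2}\le q^{-9/4}.
\]
Thus the lemma gives the embedding.
\end{proof}

To prove Theorem \ref{mth}, we may assume that $q$ is large in terms of $p$; smaller values are covered by enlarging $C$. Put $\kappa=\lceil1/\sigma\rceil$ and let $G$ be $q$-degenerate of order $n$. We show by induction that $r(K_j,G)\le\kappa^{j-2}n$ for $2\le j\le p$.

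The case $j=2$ is trivial. Let $j\ge3$, and suppose that a coloring on $N=\kappa^{j-2}n$ vertices has no red $K_j$ and no blue $G$. By Fact \ref{nbhd} and the induction hypothesis, $\Delta(R)\le\sigma N$ and every red edge lies in at most $\sigma^2N$ red triangles (in none if $j=3$). Since $n\le\sigma N$, this contradicts Proposition \ref{step}.\hfill$\Box$

\subsection{Proof of Theorem \ref{maxdeg}}

The induction just given, with $\kappa=\lceil1/\rho\rceil$, reduces the theorem to the following lemma.

\begin{lemma}\label{count}
Let $0<\varepsilon<1$, let $q$ be sufficiently large in terms of $\varepsilon$, and put $\rho=(1-\varepsilon)(\log q)/q$. Suppose that a $2$-coloring of $K_N$ has $\Delta(R)\le\rho N$, and that every red edge lies in at most $\rho^2N$ red triangles. Then $B$ contains every graph $G$ with $\Delta(G)\le q$ and $|G|\le\rho N$.
\end{lemma}

\begin{proof}
Put
\[
\lambda=\log q,\qquad D=\rho N\ge1,\qquad k=\lambda^2,\qquad \tau=\lambda^5D.
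\]
For $X\subset V(G)$, let $\Omega(X)$ be the set of embeddings of $G[X]$; thus $|\Omega(\varnothing)|=1$. We prove by induction on $|X|$ that
\begin{equation}\label{ratio}
|\Omega(X)|\ge\lambda^7D\,|\Omega(X\setminus\{v\})|\qquad\text{for all }v\in X.
\end{equation}
This implies the lemma.

Fix $X$ and $v$. Let $Q$ be the set of neighbors of $v$ in $X$, and let $\Omega=\Omega(X\setminus\{v\})$, which is nonempty by induction. For $\varphi\in\Omega$ and $u\in Q$, let $A_u(\varphi)$ be the set of vertices $x$ such that redefining $\varphi(u)=x$ gives a member of $\Omega$. This set does not depend on $\varphi(u)$. Hence, for uniformly random $\varphi\in\Omega$, the induction hypothesis gives
\begin{equation}\label{small}
\mathbb P\left(|A_u(\varphi)|<\tau\right)\le\frac{\tau\,|\Omega(X\setminus\{u,v\})|}{|\Omega|}\le\lambda^{-2}.
\end{equation}

Put $a_u(\varphi)=\max\{|A_u(\varphi)|,\tau\}$. For a vertex $y$ of $K_N$, define
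\[
T(\varphi,y)=\{u\in Q:\varphi(u)\in\Gamma(y)\},\qquad
\Lambda(\varphi,y)=\sum_{u\in Q}\frac{|A_u(\varphi)\cap\Gamma(y)|}{a_u(\varphi)}.
\]
Our goal is to find many pairs $(\varphi,y)$ for which $T(\varphi,y)$ is empty. Call $(\varphi,y)$ \emph{flexible} if
\[
\Lambda(\varphi,y)\le(1-\varepsilon^2)\lambda,\qquad |T(\varphi,y)|\le k,\qquad
|A_u(\varphi)|\ge\tau\ \text{ for all }u\in T(\varphi,y).
\]

Choose $\varphi$ and $y$ uniformly and independently. Any fixed vertex lies in $\Gamma(y)$ with probability at most $\rho$. So both $\Lambda$ and $|T|$ have mean at most $q\rho=(1-\varepsilon)\lambda$. By Markov's inequality and (\ref{small}), the three conditions fail with probabilities at most $1/(1+\varepsilon)$, $1/\lambda$ and $1/\lambda$. Thus at least $\varepsilon N|\Omega|/4$ pairs are flexible.

\medskip\noindent\emph{The switching.} Let $(\varphi,y)$ be flexible and write $T=T(\varphi,y)$. For each $u\in T$ in turn, choose a new image $\psi(u)\in A_u(\varphi)\setminus\Gamma(y)$ that is distinct from, and joined in blue to, all new images chosen before. Let $\psi=\varphi$ outside $T$. There are at least $|A_u(\varphi)|-2kD$ choices for $\psi(u)$. Every resulting map $\psi$ belongs to $\Omega$ and has $T(\psi,y)=\varnothing$.

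Each old image remains admissible:
\begin{equation}\label{back}
\varphi(u)\in A_u(\psi)\cap\Gamma(y)\qquad\text{for }u\in T.
\end{equation}
Indeed, let $z\in T\setminus\{u\}$. Since $\psi(z)\in A_z(\varphi)$, the vertex $\psi(z)$ differs from $\varphi(u)$, and is joined to it in blue if $zu$ is an edge of $G$.

For every $u\in Q$ we have
\begin{equation}\label{diff}
A_u(\psi)\setminus A_u(\varphi)\subset\bigcup_{z\in T}\bigl(\{\varphi(z)\}\cup\Gamma(\varphi(z))\bigr),
\end{equation}
and the same holds with $\varphi$ and $\psi$ interchanged. Hence $|a_u(\psi)-a_u(\varphi)|\le2kD$.

Now we use the hypothesis on triangles. For $z\in T$ the edge $\varphi(z)y$ is red, so the right side of (\ref{diff}) meets $\Gamma(y)$ in at most $k(\rho D+1)$ vertices. Since $|Q|\le\min\{q,D\}$, it follows that
\begin{equation}\label{lam}
\Lambda(\psi,y)\le\left(1+\frac{2kD}{\tau}\right)\Lambda(\varphi,y)+\frac{k(\lambda+1)D}{\tau}
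\le(1-\varepsilon^2)\lambda+1.
\end{equation}

\medskip\noindent\emph{Double counting.} Let $(\varphi,y)$ send weight $\prod_{u\in T}a_u(\psi)^{-1}$ to each pair $(\psi,y)$ obtained in this way. If $T=\varnothing$, it sends weight $1$ to itself. The total weight sent by a flexible pair is at least
\[
\prod_{u\in T}\frac{|A_u(\varphi)|-2kD}{|A_u(\varphi)|+2kD}\ge\left(1-\frac{4kD}{\tau}\right)^k\ge\frac12.
\]
Given $(\psi,y)$, a sender is determined by $T$ and the values of $\varphi$ on $T$. By (\ref{back}) and (\ref{lam}), a pair that receives any weight receives at most
\[
\prod_{u\in Q}\left(1+\frac{|A_u(\psi)\cap\Gamma(y)|}{a_u(\psi)}\right)\le e^{\Lambda(\psi,y)}\le e\,q^{1-\varepsilon^2}.
\]
As $N\ge Dq/\lambda$, the number of pairs $(\psi,y)$ with $T(\psi,y)=\varnothing$ is therefore at least
\[
\frac{\varepsilon N|\Omega|}{8e\,q^{1-\varepsilon^2}}\ge\frac{\varepsilon q^{\varepsilon^2}}{8e\lambda}D|\Omega|\ge(\lambda^7+1)D|\Omega|.
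\]
In at most $D|\Omega|$ of these pairs, $y$ lies in the image of $\psi$. The remaining pairs give distinct members of $\Omega(X)$, by mapping $v$ to $y$. This proves (\ref{ratio}).
\end{proof}

\subsection{Proof of Theorem \ref{avdeg}}

We may assume that $d$ is large. Let $N\ge224000\,dn/\log d$, and consider a $2$-coloring of $K_N$ without red triangles. Let $a$ be the order of a largest blue clique. Red neighborhoods are blue cliques, so $\Delta(R)\le a$. Clearly $a\ge2$, and we may assume that $a<n$. Split a largest blue clique into sets $J$ and $K$ of size at least $a/3$ each, and put
\[
q=\lceil6dn/a\rceil,\qquad L=d^{1/20},\qquad \rho=\frac{\log L}{200q}.
\]
Then $d\le q\le7dn/a$, and hence $\rho N\ge8a$.

Let $I$ be the set of vertices of $G$ of degree greater than $q$. Then $|I|\le dn/q\le|J|/2$. Delete the edges within $I$, and order the vertices with $I$ first. Now every vertex has at most $q$ earlier neighbors.

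Let $U$ consist of the vertices outside $J\cup K$ that have at most $\rho|J|$ red neighbors in $J$ and at most $\rho|K|$ in $K$. Then
\[
|U|\ge N-a-2a/\rho\ge N/2\ge4Ln,\qquad |K|\ge a/3\ge n/q.
\]
Also $\Delta(R)\le a\le\rho|U|$. So conditions (a) and (b) of Lemma \ref{embed} hold on $U\cup K\cup J$, while (c) and (d) are trivial. The resulting embedding maps $I$ into the blue clique $J$, so it is also an embedding of the original graph $G$.\hfill$\Box$

\subsection{Proof of Theorem \ref{edges}}

We may assume that $m$ is large. Put $\lambda=\log m$ and $q=\lceil\sqrt{2m}\rceil$, and note that $G$ is $q$-degenerate. The vertices of degree greater than $\sqrt m/\lambda^2$ number at most $n=\lceil2\sqrt m\lambda^2\rceil$. Let $H$ be the graph they induce, padded with isolated vertices to order $n$.

By Theorem \ref{avdeg} with $d=2m/n$, we have $r(K_3,H)\le N_3$ for an integer $N_3=\Theta(m/\lambda)$. Take $\sigma$ as in Proposition \ref{step}, and put $N_j=\lceil1/\sigma\rceil^{j-3}N_3$. For large $m$,
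\[
r(K_2,H)=n\le\sigma^{1/2}N_3\le\sigma^{3/2}N_4.
\]
Thus Fact \ref{nbhd} and Proposition \ref{step} give, by induction on $j\le p$,
\[
r(K_j,H)\le N_j=O\left(m^{(j-1)/2}/\lambda^{j-2}\right).
\]

In a coloring with no red $K_p$ and no blue $G$, the red degrees are less than $r(K_{p-1},G)$. Once the vertices of large degree are embedded, we can try to add the others greedily. As $|G|\le2m$, this shows that
\[
r(K_p,G)\le\max\left\{N_p,\ 2m+\left\lfloor\sqrt m/\lambda^2\right\rfloor r(K_{p-1},G)\right\}.
\]
For $p=4$ the theorem now follows from Fact \ref{har}, and for larger $p$ by induction.\hfill$\Box$

\section{Cubic graphs are $3$-good}

In this section $G$ is a graph of large order $n$ with $\Delta(G)\le3$, not necessarily connected. Write $\partial A$ for the number of edges leaving a set $A\subset V(G)$. Call $A$ \emph{closed} if each of its vertices has at most one neighbor outside $A$. A union of closed sets is closed.

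We need a theorem of Fomin and H{\o}ie, which rests on a bisection bound of Monien and Preis.

\begin{fact}[\cite{FH}]\label{pw}
Every graph of order $n$ and maximum degree at most $3$ has pathwidth at most $(1/6+o(1))n$.
\end{fact}

The passage from pathwidth to edge cuts is standard in this class; we include it for completeness.

\begin{proposition}\label{cuts}
For every $0\le j\le n$ there is a set $A$ of $j$ vertices with $\partial A\le(1/6+o(1))n$.
\end{proposition}

\begin{proof}
By Fact \ref{pw}, there are open real intervals $I_v$, $v\in V(G)$, such that the intervals of adjacent vertices meet and every point lies in at most $(1/6+o(1))n$ intervals. Choose distinct points $t_{uv}\in I_u\cap I_v$ for the edges $uv$. Let $t_v$ be the median of the points of the edges at $v$. If $v$ has degree $2$, take either point; if $v$ is isolated, take a new point.

Let $t$ differ from all chosen points, and put $A=\{v:t_v<t\}$. An edge $e$ leaving $A$ has an end $u$ such that $t$ lies between $t_e$ and $t_u$; charge $e$ to $u$. Then $t\in I_u$, and by the choice of $t_u$ no other edge is charged to $u$. This bounds $\partial A$.

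At most two vertices share a point, so some $t$ gives $|A|\in\{j-1,j\}$. Adding a vertex increases $\partial A$ by at most $3$.
\end{proof}

\begin{proposition}\label{ear}
Every vertex $z$ lies in a closed set $P_z$ of size $O(\log n)$.
\end{proposition}

\begin{proof}
Put $k=\lfloor\log_2n\rfloor+2$. For each edge at $z$, consider the non-backtracking walks of length at most $k$ that leave $z$ along this edge. If one ends at a vertex of degree at most $2$, select it. Otherwise there are $2^{k-1}>n$ such walks of length $k$, and two have the same end. Delete their common final edges and select both.

Let $P_z$ consist of $z$ and the vertices of the selected walks. It contains all neighbors of $z$. Any other vertex of $P_z$ has two neighbors in $P_z$, or has degree at most $2$ and one neighbor in $P_z$.
\end{proof}

\begin{lemma}\label{split}
Let $n$ be sufficiently large and $1\le b\le5n/8$. There is $X\subset V(G)$ such that

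(i) $b\le|X|\le2b-1$;

(ii) $V(G)\setminus X$ is closed and $\partial X\le3n/16$;

(iii) $G[X]$ has at most $\max\{0,b-\sqrt n\}$ non-isolated vertices.
\end{lemma}

\begin{proof}
Put $h=\lceil\sqrt n\rceil$. A greedy choice gives at least $n/10$ vertices at pairwise distance at least $3$. If $b\le3h$, let $X$ consist of $b$ of them.

Otherwise let $I$ consist of $2h$ of them. Let $C$ be the union of the sets $P_z$ over all $z$ within distance $2$ of $I$. Then $C$ is closed and $|C|=O(\sqrt n\log n)$.

Put $a=n-b$. By Proposition \ref{cuts}, there is a set $A$ with $|A|=a-|C|$ and $\partial A\le(1/6+o(1))n$. Modify $A$ as follows.
\begin{itemize}
\item While a vertex of $A$ has at least two neighbors outside $A$, remove it.
\item Add $C$ to $A$.
\item While $|A|<a+h$, add $P_z$ to $A$ for some $z\notin A$.
\end{itemize}
Each removal decreases $\partial A$ by at least $1$. Adding a closed set increases $\partial A$ by at most the number of new vertices. So $\partial A-|A|$ never increases. The final set $A$ is closed, contains $C$, and satisfies
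\[
a+h\le|A|\le a+2h,\qquad \partial A\le(1/6+o(1))n.
\]

Put $X=(V(G)\setminus A)\cup I$. Then $b\le|X|\le b+h$, which gives (i). A neighbor of a vertex of $I$ has all its neighbors in $A$, and just one of them in $I$. Hence $A\setminus I$ is closed. Also $\partial X\le\partial A+6h$, and (ii) follows. Finally, the vertices of $I$ are isolated in $G[X]$, and $|X\setminus I|\le b-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Let $f(n)$ be the maximum of $r(K_3,G)$ over all graphs of order $n$ with $\Delta(G)\le3$. We show that there is $n_0$ with the following property: if $n\ge n_0$, $g\ge0$, and $f(m)\le2m+g$ for all $m<n$, then
\begin{equation}\label{rec}
f(n)\le N:=\max\left\{2n-1,\ \left\lceil2n+g-2\sqrt n\right\rceil\right\}.
\end{equation}
This suffices. Indeed, $f(m)\le4m$ by Fact \ref{greedy}. So with $g=2n_0$, induction and (\ref{rec}) give $f(n)\le2n+g$ for all $n$. A second application of (\ref{rec}) gives $f(n)\le2n-1$ for large $n$.

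To prove (\ref{rec}), consider a $2$-coloring of $K_N$ without red triangles. Let $K$ be a largest blue clique and put $a=|K|$. Then $\Delta(R)\le a$, and we may assume that $a<n$.

\medskip\noindent\emph{Case 1: $a\le3n/8$.} Keep only $2n-1$ vertices, and choose among them a uniformly random set $Z$ of size $\lceil n/4\rceil$. By Hoeffding's inequality and a union bound, some choice of $Z$ satisfies
\[
|\Gamma(x)\setminus Z|\le7a/8+n^{2/3}<n/3\qquad\text{for all }x.
\]
Since $G$ is $4$-colorable, it has an independent set of size $|Z|$. Map this set onto $Z$, and embed the other vertices one at a time. At each step at least $n$ vertices are unused, all outside $Z$. Fewer than $n$ of them are red neighbors of the at most three relevant images, so the embedding can be completed.

\medskip\noindent\emph{Case 2: $a>3n/8$.} Put $b=n-a$. Let $W$ be the set of vertices outside $K$ with at least $a/2$ blue neighbors in $K$. Any two vertices outside $K\cup W$ have a common red neighbor in $K$, so these vertices form a blue clique. Therefore
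\[
|W|\ge N-2a\ge\max\left\{2b-1,\ 2(b-\sqrt n)+g\right\}.
\]

Take $X$ from Lemma \ref{split}. By (iii) and the assumption on $f$, the non-isolated part of $G[X]$ embeds in $W$. By (i), there is room in $W$ for the isolated vertices as well.

By (ii), fewer than $a/2$ vertices outside $X$ have a neighbor in $X$, and each has only one. Each of them thus has at least $a/2$ admissible images in $K$, and we choose distinct ones greedily. Since $n-|X|\le a$, the remaining vertices fit in the rest of the blue clique $K$.
\end{proof}

\section{Graphs that are far from good}

We now prove Theorem \ref{lower}. The following statement is the main technical theorem of Guo and Warnke, applied to a complete host graph.

\begin{fact}[\cite{GW}]\label{gw}
There are $c_0,C_0>0$ such that, for all large $M$, some triangle-free graph of order $M$ has at least $c_0t^2\sqrt{(\log M)/M}$ edges between any two disjoint sets of size $t=\lceil C_0\sqrt{M\log M}\rceil$.
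\end{fact}

\begin{proposition}\label{blow}
Let $F$ be a $K_p$-free graph of order $M$ in which every $2t$ vertices span at least $\beta t^2$ edges. Suppose that $n\ge16t$, $0<d\le n$ and $\beta d\ge32\log(8M)$. Then $G=G(n,d/n)$ satisfies
\[
r(K_p,G)>\frac{Mn}{32t}
\]
with probability at least $1-8^{-n}$.
\end{proposition}

\begin{proof}
Put $s=\lfloor n/(16t)\rfloor\ge n/(32t)$. Let $R$ be the blow-up of $F$ with independent parts of size $s$; it is $K_p$-free. A blue copy of $G$ gives a map $\varphi:V(G)\to V(F)$, with fibers of size at most $s$, that sends no edge of $G$ onto an edge of $F$.

Fix any map $\varphi$ with fibers of size at most $s$, and let $m$ be the number of vertex pairs that it sends onto edges of $F$. Sample $4t$ vertices of $G$ uniformly and independently. Each repeats the image of an earlier one with probability at most $4ts/n\le1/4$. By Markov's inequality, the sample has at least $2t$ distinct images with probability at least $1/2$. Counting the expected number of sampled pairs sent onto edges of $F$, we get
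\[
\binom{4t}{2}\frac{2m}{n^2}\ge\frac{\beta t^2}{2},
\]
and so $m\ge\beta n^2/32$. The probability that none of these $m$ pairs is an edge of $G$ is at most $\exp(-\beta dn/32)\le(8M)^{-n}$. There are at most $M^n$ maps $\varphi$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Since always $r(K_p,G)\ge n$, we may assume that $d$ and $q$ are large.

For $p=3$, take $F$ from Fact \ref{gw} with $M=\lfloor c_1d^2/\log d\rfloor$, and put $\beta=c_0\sqrt{(\log M)/M}$. If $c_1$ is a sufficiently small constant, then $16t\le d\le n$ and $\beta d\ge32\log(8M)$. Since $M/t=\Omega(d/\log d)$, Proposition \ref{blow} gives (i).

For $p\ge4$, put $t=\lfloor c_2d/\log d\rfloor$ and $M=r(K_p,K_t)-1$. Let $F$ be a $K_p$-free graph of order $M$ with no independent set of size $t$. Every $2t$ vertices of $F$ span at least $t$ edges, so we may take $\beta=1/t$. By Facts \ref{aks} and \ref{low}, $M=t^{p-1-o(1)}$. Thus Proposition \ref{blow} applies if $c_2=c_2(p)$ is small, and it gives the bound $nd^{p-2-o(1)}$.

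To obtain (ii) and (iii), put $d=(q-2)/8$ and consider $G(2n,d/n)$. With probability at least $1-\binom{2n}{n}8^{-n}>1/2$, all its induced subgraphs of order $n$ satisfy the relevant lower bound. With probability at least $1/2$ it has at most $4dn$ edges, and then at least $n$ of its vertices have degree at most $8d$. Choose an outcome with both properties, take the subgraph induced by $n$ such vertices, and add a spanning path. The resulting graph is connected and has maximum degree at most $q$.
\end{proof}

\end{document}
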